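# Feller's boundary classification for Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all boundary conditions under which the generator of a one-dimensional Lévy process on a bounded interval has a sub-Markov resolvent. No symmetry, scaling, one-sidedness or smoothness is assumed. If the process enters both half-lines immediately, we allow an arbitrary continuous speed density, classify the endpoints by integral tests, and derive the boundary conditions of the forward equation. The renewal functions of the two ladder height processes take the place of Feller's scale function.

## 1. Introduction

Feller [F] classified the endpoints of a one-dimensional diffusion and found all its boundary conditions; see also [Y]. Baeumer, Kovács and Toniazzi [BKT] begin by observing that no such classification exists for the backward and forward equations of Lévy processes with jumps. This paper gives one.

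**Previous results.**

- The papers [BKT] treat recurrent spectrally positive processes of unbounded variation without Gaussian part. They identify the backward and forward generators for six pairs of boundary conditions. One-sided stable processes were treated earlier in [PS, BKS].
- The theory of Wentzell conditions for integro-differential operators [W, BCP, T] relies on a second-order principal part.
- Itô [I] describes extensions of a Markov process through excursion measures, which must then be found. For self-similar extensions see [R]. Silverstein [Si] and Chaumont and Doney [CD] studied Lévy processes killed on leaving a half-line.
- Boundary behaviour at infinity is studied for time-changed stable processes in [DK] and for time-changed Lévy processes in [BDS].

**What is new.** We give the complete list of boundary conditions, with necessity as well as sufficiency, for every Lévy process (Theorems 1 and 4). For processes that enter both half-lines immediately, we also obtain Feller-type tests at finite endpoints, a parametrisation of all strong Markov extensions (Theorem 2), and the forward equation of each (Theorem 3).

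A jump process needs a rule for jumps across an endpoint, and this rule is part of the interior operator. We stop such jumps at the endpoint, which gives the Caputo-type operator of [BKT, Ko]. Theorem 5 gives the classification for a second rule, fast-forwarding, with jumps in both directions. We do not treat censoring, which leads to a different interior operator.

## 2. Results

Let $X$ be a real Lévy process with laws $P_x$ and generator $L$. We let $L$ act on bounded functions in the sense of distributions. Except in Theorem 4 we assume:

**(R)** The point $0$ is regular for both $(0,\infty)$ and $(-\infty,0)$.

This holds, for example, for every process of unbounded variation.

Let $I=[a,b]$ and let $m:(a,b)\to(0,\infty)$ be continuous, with arbitrary behaviour at the endpoints. For $f\in C(I)$, let $\bar f$ be the extension equal to $f(a)$ left of $a$ and to $f(b)$ right of $b$. The *maximal operator* $A$ on $C(I)$ is defined by
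$$Af=g\iff f,g\in C(I)\ \text{ and }\ L\bar f=mg\ \text{ on }(a,b).$$
A linear restriction $\mathcal G\subset A$ is *admissible* if, for every $q>0$, the map $q-\mathcal G$ is a bijection onto $C(I)$ whose inverse $R_q$ is positive and satisfies $qR_q1\le1$. By the Hille–Yosida theorem, the Feller generators contained in $A$ are the admissible operators with dense domain.

### The tests

Let $V_a$ and $V_b$ be the renewal functions of the descending and ascending ladder height processes, normalised as in (3) below. For an endpoint $e$, let $e'$ be the other endpoint. Fix $0<c<b-a$. Let $m_e(y)$ be the value of $m$ at distance $y$ from $e$ if $0<y<c$, and $0$ otherwise. With $r=|x-e|$, put
$$\Sigma_e(x)=\int_0^r\!\!\int_0^\infty m_e(r-z+y)\,dV_{e'}(y)\,dV_e(z),\qquad J_e=\int_0^\infty m_e\,dV_{e'} .$$
We call $e$:

- *regular* if $\Sigma_e(x)\to0$ as $x\to e$ and $J_e<\infty$;
- *exit* if $\Sigma_e(x)\to0$ as $x\to e$ and $J_e=\infty$;
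- *natural* otherwise.

The type does not depend on $c$. If $m$ is bounded, both endpoints are regular. Let $B$ be the set of endpoints that are not natural.

### The boundary conditions

A *boundary functional* at $e\in B$ has the form
$$\Phi_ef=\beta_e\,\partial_ef+\int\big(f(y)-f(e)\big)\,\mu_e(dy)-\gamma_ef(e)-\delta_eAf(e). \tag{1}$$
Here $\beta_e,\gamma_e,\delta_e\ge0$, and $\beta_e=0$ unless $e$ is regular. The measure $\mu_e$ is a Radon measure on $I\setminus\{e\}$ that integrates $\Sigma_e$ near $e$. The derivative $\partial_e$ is defined in Theorem 1(a). The four terms describe reflection, jumps from the boundary, killing and sojourn. We call $\Phi_e$ *proper* if
$$\beta_e+\gamma_e+\delta_e+\mu_e(I\setminus B)>0 .$$

**Theorem 1.** *(a) Let $e$ be regular. There are sequences $x_n\to e$ with $\Sigma_e(x_n)/V_e(|x_n-e|)\to J_e$. If $m$ is bounded or monotone near $e$, every sequence has this property. For all $f\in\operatorname{dom}A$, the limit*
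$$\partial_ef=\lim_n\frac{f(x_n)-f(e)}{V_e(|x_n-e|)}$$
*exists along any such sequence and does not depend on its choice.*

*(b) The admissible operators are exactly the restrictions of $A$ given by one of the following.*

- **(S)** *$\Phi_ef=0$ for each $e\in B$, where each $\Phi_e$ is proper.*
- **(G)** *$B=\{a,b\}$, $f(a)=f(b)$ and $\Phi_af+\Phi_bf=0$, where at least one $\Phi_e$ is proper.*

Let $\tau$ be the exit time of $X$ from $(a,b)$, and put $C_t=\int_0^tm(X_s)\,ds$ for $t\le\tau$. Let $Z^0$ be $X$ time-changed by the inverse of $C$ and stopped at the endpoint across which it exits. An *extension* is a right-continuous, possibly killed, strong Markov process on $I$ that has the law of $Z^0$ when stopped at its first visit to $\{a,b\}$.

**Theorem 2.** *(a) An admissible operator is a Feller generator if and only if it has type (S) and, for each $e\in B$, either $\beta_e+\delta_e>0$ or $\mu_e$ is infinite. In that case $(\beta_e,\gamma_e,\delta_e,\mu_e)$ is unique up to a positive factor.*

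*(b) If $B=\{a,b\}$, the corresponding Feller processes are exactly the extensions.*

*(c) For $m\equiv1$, two-sided Skorokhod reflection corresponds to $\partial_af=\partial_bf=0$.*

### The forward equation

Let $U_e$ be the measure on $(a,b)$ that gives mass $V_{e'}(r)$ to $\{|x-e|<r\}$. A finite signed measure $u$ on $(a,b)$ has *trace* $t$ at $e$ if
$$|u-tU_e|\big(\{|x-e|<r\}\big)=o\big(V_{e'}(r)\big)\qquad(r\downarrow0).$$
Let $\mathcal T$ be the space of smooth functions on $I$ that are constant near each endpoint.

**Theorem 3.** *Let $\mathcal G$ be a Feller generator as in Theorem 2. Let $\rho,\eta$ be finite signed measures on $I$, and put $u=m^{-1}\rho|_{(a,b)}$. Then $\mathcal G^*\rho=\eta$ if and only if $u$ is finite and there are real numbers $j_e$, $e\in B$, such that:*

*(i) at each $e\in B$, $u$ has trace $\beta_ej_e$ and $\rho(\{e\})=\delta_ej_e$;*

*(ii) $u$ has trace $0$ at natural endpoints;*

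*(iii) for all $\chi\in\mathcal T$,*
$$u(L\bar\chi)+\sum_{e\in B}j_e\Big[\int\big(\chi-\chi(e)\big)\,d\mu_e-\gamma_e\chi(e)\Big]=\eta(\chi). \tag{2}$$

This describes the Fokker–Planck equation, since the laws $\rho_t$ of the process are the unique bounded, weakly continuous solution of $\mathcal G^*\int_0^t\rho_s\,ds=\rho_t-\rho_0$.

### The remaining Lévy processes

Suppose (R) fails, and let $m$ be continuous and positive on $I$. If $X$ is compound Poisson, then $A$ is a bounded Feller generator, so it is its own only admissible restriction. Otherwise exactly one half-line is irregular, say $(-\infty,0)$.

In this case being at $a$ differs from having crossed $a$. We therefore add an isolated point $a^-$, put $I^*=I\cup\{a^-\}$, and set $\bar f=f(a^-)$ on $(-\infty,a)$. Now $A$ is the space of pairs $(f,Af)\in C(I^*)^2$ with $L\bar f=mAf$ on $(a,b)$. The value $Af(a^-)$ is unconstrained. Admissibility of a subspace is defined as before.

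**Theorem 4.** *In this setting Theorem 1(b) holds on $I^*$, with $a^-$ in place of $a$ and $B=\{a^-,b\}$. At $a^-$, we have $\beta=0$ and $\mu$ is finite. At $b$, the derivative $\partial_bf$ exists as a full limit, and $\Sigma_b(x)$ is replaced by $V_b(b-x)$.*

### Fast-forwarding

Let $X$ be recurrent and satisfy (R). Put $\tilde f(z)=E_zf(X_{T_I})$, where $T_I$ is the entrance time of $I$. Define $A^\sharp$ like $A$, with $m\equiv1$ and $\tilde f$ in place of $\bar f$. This is the interior operator obtained by deleting the time spent outside $I$. Put $k(x)=1-E_xe^{-T_0}$, where $T_0$ is the entrance time of $\{0\}$.

**Theorem 5.** *If $X$ does not hit points, then $A^\sharp$ is admissible, so no boundary condition can be imposed. If $X$ hits points, then*
$$\partial_ef=\lim_{x\to e}\frac{f(x)-f(e)}{k(x-e)}$$
*exists for all $f\in\operatorname{dom}A^\sharp$. Theorem 1(b) then holds for $A^\sharp$, with both endpoints regular and $\Sigma_e(x)$ replaced by $k(x-e)$.*

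### Examples

1. For Brownian motion both renewal functions are linear. We recover Feller's tests and conditions at finite endpoints in natural scale.

2. For a strictly $\alpha$-stable process with $\varrho=P_0(X_1>0)\in(0,1)$, we have $V_a(r)\propto r^{\alpha(1-\varrho)}$ and $V_b(r)\propto r^{\alpha\varrho}$. Let $m(x)=(x-a)^{-\kappa}$ near $a$. Then $a$ is regular for $\kappa<\alpha\varrho$, exit for $\alpha\varrho\le\kappa<\alpha$, and natural for $\kappa\ge\alpha$.

3. In [BKT], $V_a$ is linear and $V_b$ is a multiple of the scale function. Their condition D uses only $\gamma$. Their conditions N\* at $a$ and N at $b$ use only $\beta$. Their condition N at $a$ uses only $\mu_a$, which is the image of $\nu((y,\infty))\,dy$ under $y\mapsto(a+y)\wedge b$, where $\nu$ is the Lévy measure.

## 3. Preliminaries

From now on $a=0$. Statements at $b$ follow by considering $-X$.

### Fluctuation theory

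We use the following standard facts [B, Chapters IV and VI; Si]. Write $\underline X$ for the running infimum.

Under (R), the process $X-\underline X$ spends no time at $0$ and has a continuous local time $\Lambda$ there. Let $n$ be its excursion measure, with generic path $\epsilon$ and lifetime $\zeta$. Under $n$, the path starts from $0$ and is strong Markov, with the transitions of $X$ killed at $\tau_-=\inf\{t:X_t\le0\}$.

The functions $V_a,V_b$ are continuous, nondecreasing and subadditive, and they vanish only at $0$. We normalise them so that
$$V_a(x)=E_x\Lambda_{\tau_-},\qquad n\int_0^\zeta\varphi(\epsilon_t)\,dt=\int\varphi\,dV_b,$$
$$G_+\varphi(x):=E_x\int_0^{\tau_-}\varphi(X_t)\,dt=\int_0^x\!\!\int_0^\infty\varphi(x-z+y)\,dV_b(y)\,dV_a(z). \tag{3}$$
By duality, the same formulas hold for $-X$ with $V_a$ and $V_b$ exchanged. Subadditivity gives
$$G_+1_{(0,r)}(x)\le V_a(x\wedge r)\,V_b(r). \tag{4}$$

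Note that $\Sigma_a=\Sigma^c:=G_+(m1_{(0,c)})$. By (4), changing $c$ changes this function by $O(V_a)$. So the type of an endpoint does not depend on $c$.

### Exit from the interval

For $x\in I$, one of the following holds $P_x$-almost surely.

- **(P1)** The path on $[0,\tau)$ stays in a compact subset of $(a,b)$, and $X_\tau\notin I$.
- **(P2)** For each $t<\tau$, the path on $[0,t]$ stays in a compact subset of $(a,b)$. It is continuous at $\tau$, $X_\tau$ is an endpoint, and the path leaves $I$ immediately after $\tau$.

To see this, let $\sigma_j$ be the exit time from $(a+1/j,b-1/j)$. Quasi-left-continuity gives $\sigma_j\uparrow\tau$ and $X_{\sigma_j}\to X_\tau$. If $\sigma_j<\tau$ for all $j$, or if $\tau=0$, then (R) gives (P2). Otherwise $X$ jumps at $\tau$. Almost surely it never jumps onto a prescribed point, by the compensation formula and because its potential measure has no atoms [B, Chapter I]. This gives (P1).

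**Lemma 6.** *Let $O\subset\mathbb R$ be open, $F\in C_b(\mathbb R)$ and $v\in C(O)$. Then $LF=v$ on $O$ if and only if $F(X_t)-\int_0^tv(X_s)\,ds$, stopped on leaving $O'$, is a $P_x$-martingale for all open $O'\Subset O$ and $x\in O'$.*

*Proof.* If $LF=v$, the mollifications satisfy $LF_\varepsilon=v_\varepsilon$ on $O'$. Apply Dynkin's formula and let $\varepsilon\to0$.

Conversely, fix $x_0\in O$ and let $\sigma$ be the exit time from a small interval around $0$. For $x$ near $x_0$,
$$E_0F(x+X_{t\wedge\sigma})-F(x)=E_0\int_0^{t\wedge\sigma}v(x+X_s)\,ds .$$
Mollify in $x$, compare with Dynkin's formula for $F_\varepsilon$, divide by $t$ and let $t\to0$. This gives $LF_\varepsilon=v_\varepsilon$ near $x_0$. ∎

## 4. The Dirichlet problem

For $q>0$ and $g\in C(I)$ put
$$h_e^q(x)=E_x\big[e^{-qC_\tau};\ X\text{ exits across }e\big],$$
$$S_qg(x)=E_x\Big[\int_0^\tau e^{-qC_t}g(X_t)\,dC_t+q^{-1}e^{-qC_\tau}\bar g(X_\tau)\Big].$$
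Also put $Hg(x)=E_x\bar g(X_\tau)$ and $G\varphi(x)=E_x\int_0^\tau\varphi(X_t)\,dt$.

**Lemma 7.** *We have $h_a^q(0+)=1$ if and only if $a\in B$. In that case $\Sigma_a$ is bounded, and*
$$\sup_x\Sigma^c(x)\to0\qquad(c\downarrow0). \tag{5}$$

*Proof.* Let $K^c=\int_0^{\tau_-}(m1_{(0,c)})(X_t)\,dt$, so that $\Sigma^c(x)=E_xK^c$. As $x\downarrow0$, the probability of leaving $(0,c)$ downwards tends to $1$, and on this event $C_\tau=K^c$. Hence $h_a^q(0+)=1$ if and only if $K^c\to0$ in $P_x$-probability. This holds if $a\in B$.

For the converse we use Khas'minskii's argument. Since $K^c$ increases with $c$, we can choose $c$ such that $P_x(K^c>1)\le\frac12$ for all $x\le c$. The strong Markov property gives $P_x(K^c>j)\le2^{-j}$. Uniform integrability then gives $E_xK^c\to0$, so $a\in B$.

The strong Markov property also gives $\sup_x\Sigma^c=\sup_{x\le c}\Sigma^c$. This implies (5), and boundedness follows from (4). ∎

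**Lemma 8.** *Let $g\in C(I)$.*

*(i) We have $(q-A)S_qg=g$ and $AHg=0$. For $e\in B$ we have $Ah_e^q=qh_e^q$. If $g$ vanishes near the natural endpoints, then $AG(mg)=-g$.*

*(ii) Every $f\in\operatorname{dom}A$ satisfies*
$$f(x)=E_x\Big[\int_0^\tau e^{-qC_t}(q-A)f(X_t)\,dC_t+e^{-qC_\tau}\bar f(X_\tau)\Big], \tag{6}$$
*and $Af$ vanishes at natural endpoints.*

*(iii) The domain of $A$ is dense in $C(I)$.*

*Proof.* (i) We first prove continuity. Realise all starting points by translating one path. Then $qS_qg(x)$ is the expected average of $\bar g$ along the path, with respect to the probability measure
$$qe^{-qC_t}\,dC_t+e^{-qC_\tau}\delta_\tau(dt)\quad\text{on }[0,\tau].$$
In case (P1), small translations do not change $\tau$, and the average is continuous in $x$. In case (P2), the exit times converge, and the measures converge on $[0,t]$ for each $t<\tau$. The remaining mass sits at times near $\tau$, where $\bar g$ is close to $g(X_\tau)$ along the path. So $S_qg\in C(I)$.

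The same alternative shows that $Hg$ and $G\varphi$ are continuous for $\varphi\in C_c(a,b)$. It also shows that $h_e^q$ becomes continuous if $m$ is multiplied by a continuous cutoff vanishing near $e$. By (5), the functions $h_e^q$ for $e\in B$, and $G(mg)$, are uniform limits of such continuous functions. These continuity arguments do not use strict positivity of $m$.

The equations now follow from the Markov property, Lemma 6 and integration by parts. The last step uses the fact that, after localisation, $e^{-qC}\bar f(X)+\int e^{-qC}g(X)\,dC$ is a martingale exactly when $\bar f(X)-\int(qf-g)(X)\,dC$ is one.

(ii) Stop the first of these martingales at $\sigma_j$ and let $j\to\infty$. This gives (6), that is,
$$f=S_q(q-A)f+q^{-1}\sum_eAf(e)\,h_e^q .$$
Let $x$ tend to a natural endpoint $e$. Then $h_{e'}^q(x)\to0$, while $h_e^q(x)\not\to1=h_e^q(e)$ by Lemma 7. Continuity of $f$ forces $Af(e)=0$.

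(iii) As $q\to\infty$, $qS_qg\to g$ boundedly and pointwise, hence weakly. ∎

Put $R_q^0g=S_qg-q^{-1}\sum_{e\in B}g(e)h_e^q$. We have proved the following.

**(D)** The operator $R_q^0$ is positive, and $R_q^0g=0$ on $B$. The function $qR_q^01=1-\sum_{e\in B}h_e^q$ is strictly positive off $B$. The solutions of $(q-A)f=g$ are exactly the functions $R_q^0g+\sum_{e\in B}c_eh_e^q$, and $c_e=f(e)$.

## 5. Behaviour at an endpoint

For $0<c\le b$, let $\tau_c$ be the exit time from $(0,c)$ and let $G^c$ be the corresponding Green operator. Put $\mathsf t_c=\inf\{t:\epsilon_t\ge c\}$ and
$$N^c(\varphi)=n\int_0^{\zeta\wedge\mathsf t_c}\varphi(\epsilon_t)\,dt,\qquad\lambda_c(\varphi)=n\big(\varphi(\epsilon_{\mathsf t_c});\ \mathsf t_c<\zeta\big).$$
Both measures are finite and nonzero, and $N^c$ is carried by $(0,c)$. The strong Markov property gives
$$dV_b=N^c+\lambda_cG_+ . \tag{7}$$

The next lemma is a variant of a limit theorem in [CD].

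**Lemma 9.** *For $\varphi\in C_b(\mathbb R)$, as $x\downarrow0$,*
$$\frac{G^c\varphi(x)}{V_a(x)}\to N^c(\varphi),\qquad\frac{E_x[\varphi(X_{\tau_c});\,X_{\tau_c}\ge c]}{V_a(x)}\to\lambda_c(\varphi).$$

*Proof.* By the compensation formula, each numerator equals $E_x\int_0^{\tau_c}F(\underline X_s)\,d\Lambda_s$. Here $F(w)$ is, respectively,
$$n\int_0^{\zeta\wedge\mathsf t_{c-w}}\varphi(w+\epsilon_t)\,dt\qquad\text{or}\qquad n\big(\varphi(w+\epsilon_{\mathsf t_{c-w}});\ \mathsf t_{c-w}<\zeta\big).$$
Let $w\downarrow0$. By quasi-left-continuity, almost every excursion either stays below some level smaller than $c$, or satisfies $\mathsf t_{c-w}\uparrow\mathsf t_c<\zeta$ and $\epsilon_{\mathsf t_{c-w}}\to\epsilon_{\mathsf t_c}$. Dominated convergence gives $F(w)\to F(0)$.

Since $0<\underline X_s\le x$ before $\tau_c$, it remains to show that $E_x\Lambda_{\tau_c}\sim V_a(x)$. After an upward exit, local time resumes at a level at most $x$. Hence
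$$0\le V_a(x)-E_x\Lambda_{\tau_c}\le V_a(x)\,P_x(X_{\tau_c}\ge c)=o(V_a(x)).\qquad∎$$

For the rest of this section let $a\in B$ and fix $c<b$. By Lemmas 6 and 7, every $f\in\operatorname{dom}A$ satisfies
$$f(x)-f(0)=E_x\big[\bar f(X_{\tau_c})-f(0);\,X_{\tau_c}\ge c\big]-G^c(mAf)(x),\qquad0<x<c. \tag{8}$$
By (7), $J_a=N^c(m)+\lambda_c(\Sigma^c)$. So $a$ is regular if and only if $N^c(m)<\infty$. In that case define
$$\partial_af=\lambda_c\big(\bar f-f(0)\big)-N^c(mAf). \tag{9}$$
We show below that this agrees with the limit in Theorem 1(a).

**Proposition 10.**

**(B1)** *Near $0$, we have $V_a\le C\Sigma_a$ and $\Sigma_a\le C_qR_q^01$. For $f\in\operatorname{dom}A$ we also have $|f-f(0)|\le C_f\Sigma_a$ near $0$.*

**(B2)** *Let $\pi_j$ be finite measures on $(0,r_j)$, where $r_j\to0$, and suppose $\sup_j\pi_j(\Sigma_a)<\infty$. Then there are $\beta,\delta\ge0$, with $\beta=0$ if $a$ is an exit endpoint, and a subsequence along which*
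$$\int\big(f-f(0)\big)\,d\pi_j\to\beta\,\partial_af-\delta Af(0)\qquad\text{for all }f\in\operatorname{dom}A .$$

*Proof.* Lemma 9 gives $\liminf G^cm/V_a\ge N^c(m)>0$. It also gives $p(x):=P_x(X_{\tau_c}\ge c)\sim|\lambda_c|V_a(x)$. Since
$$G^cm\le\Sigma_a\le G^cm+\|\Sigma^c\|_\infty\,p,$$
the functions $G^cm$ and $\Sigma_a$ are comparable near $0$ and dominate a positive multiple of $V_a$. The bound for $f$ follows from (8).

Next, put $v(y)=E_ye^{-qC_{\tau_c}}$. Jensen's inequality gives $v\ge e^{-q\|\Sigma^c\|_\infty}$. The Markov property gives
$$R_q^01(x)\ge q^{-1}E_x\big[1-e^{-qC_{\tau_c}}\big]=G^c(mv)(x).$$
This proves (B1).

For (B2), pass to a subsequence along which $\pi_j(V_a)\to\beta$ and the measures $m\cdot(\pi_jG^c)$ converge weakly on $[0,c]$. By Lemma 9, the limit agrees with $\beta mN^c$ on $(0,c]$. So it equals $\beta mN^c$ plus an atom of some mass $\delta$ at $0$. The limit is finite, which forces $\beta=0$ at an exit endpoint. Now integrate (8) against $\pi_j$. ∎

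**Proof of Theorem 1(a).** Put $J^r=\int_0^rm\,dV_b$. By (3), for $0<r<c$,
$$(\Sigma^c-\Sigma^r)(x)/V_a(x)\to J^c-J^r\qquad(x\downarrow0). \tag{10}$$
Letting $r\downarrow0$ gives $\liminf\Sigma_a/V_a\ge J_a$.

For the reverse inequality, take $r<s<c$. Formula (7) and the strong Markov property give
$$J_a\ge\lambda_r(\Sigma^c)\ge\Big(\inf_{(0,s)}\frac{\Sigma_a}{p}\Big)\,n\big(\epsilon_{\mathsf t_r}<s,\ \mathsf t_c<\zeta\big).$$
Excursions start from $0$, so the last factor tends to $|\lambda_c|$ as $r\downarrow0$. Let $s\downarrow0$ and use $p\sim|\lambda_c|V_a$. We obtain $J_a\ge\liminf\Sigma_a/V_a$, so the required sequences exist.

Along such a sequence, (10) gives $\Sigma^r(x_j)/V_a(x_j)\to J^r$, and $J^r\to0$ as $r\to0$. Apply the proof of (B2) to the point masses $\pi_j$ at $x_j$ of size $1/V_a(x_j)$. No mass accumulates at $0$, so every subsequential limit has $\beta=1$ and $\delta=0$. Hence the difference quotients converge to (9).

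Finally, $\Sigma_a(x)/V_a(x)$ is an average of $\int m_a(w+y)\,dV_b(y)$ over $w\in(0,x)$. If $m$ is bounded or monotone near $0$, this tends to $J_a$ by dominated convergence. ∎

## 6. Proof of Theorem 1(b)

We use only (D), (B1), (B2), and the fact that $\partial_e$ is a limit of difference quotients. By (B1), the functionals (1) are well defined on $\operatorname{dom}A$. If $B=\emptyset$, then (D) shows that $A$ is the only admissible operator. Assume $B\ne\emptyset$.

### Sufficiency

If $f\ge0$, $f(e)=0$ and $Af(e)\le0$, then $\Phi_ef\ge0$. This applies to $R_q^0g$ for $g\ge0$, and to $h_{e'}^q$ when $e'\in B$. So the matrix $M=(-\Phi_eh_d^q)_{e,d\in B}$ has nonpositive off-diagonal entries. Its row sums are
$$s_e=\gamma_e+q\big(\beta_e\,\partial_eR_q^01+\mu_e(R_q^01)+\delta_e\big).$$
By (D) and (B1), $s_e>0$ exactly when $\Phi_e$ is proper.

In case (S), $M$ is therefore invertible, and $M^{-1}$ has nonnegative entries. The unique solution of $(q-A)f=g$ satisfying the boundary conditions is
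$$R_qg=R_q^0g+\sum_{d,e\in B}h_d^q\,(M^{-1})_{de}\,\Phi_eR_q^0g .$$
So $R_q$ is positive. The function $1-qR_q1$ lies in $\ker(q-A)$, and $\Phi_e$ maps it to $-\gamma_e$. It therefore equals $\sum_dh_d^q(M^{-1}\gamma)_d\ge0$.

In case (G), the unique solution is
$$R_qg=R_q^0g+(h_a^q+h_b^q)\,\frac{(\Phi_a+\Phi_b)R_q^0g}{s_a+s_b}.$$
This operator is positive, and
$$1-qR_q1=(h_a^q+h_b^q)\,\frac{\gamma_a+\gamma_b}{s_a+s_b}\ge0 .$$

### Necessity

Let $\mathcal G$ be admissible. We adapt Feller's compactness argument.

**Claim.** *Let $\emptyset\ne K\subset B$, and suppose every $f\in\operatorname{dom}\mathcal G$ takes a single value $f(K)$ on $K$. Then there are boundary functionals $\Phi_e$, $e\in K$, whose data are not all zero and satisfy $\mu_e(K)=0$, such that $\sum_{e\in K}\Phi_e=0$ on $\operatorname{dom}\mathcal G$.*

*Proof.* Let $\pi_q$ be the sub-probability measure representing $g\mapsto qR_qg(K)$. For $f\in\operatorname{dom}\mathcal G$, the identity $f=R_q(qf-Af)$ gives
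$$\int\big(f-f(K)\big)\,d\pi_q-(1-|\pi_q|)f(K)-q^{-1}\pi_q(Af)=0. \tag{11}$$
Let $\pi_q\to\pi$ weakly along a sequence $q\to\infty$. If $\pi(K)<1$, the limit of (11) is already a condition of the required kind, with a finite jump measure and a killing term.

Suppose $\pi(K)=1$. Put $w=\min_{e\in K}(1-h_e^1)$. This function is continuous and vanishes exactly on $K$. By (B1), it is comparable to $\Sigma_e$ near each $e\in K$. Define
$$z_q=\pi_q(w)+1-|\pi_q|+q^{-1},\qquad\mu^q=\frac{\pi_q|_{I\setminus K}}{z_q},\qquad\gamma^q=\frac{1-|\pi_q|}{z_q},\qquad\delta^q=\frac1{qz_q}.$$
Then
$$\mu^q(w)+\gamma^q+\delta^q=1. \tag{12}$$
Along a subsequence, $\gamma^q\to\gamma$, $\delta^q\to\delta$ and $\mu^q\to\mu$ vaguely on $I\setminus K$, with $\mu(w)\le1$.

Choose $r_q\to0$ so slowly that the restriction of $w\mu^q$ to $\{\operatorname{dist}(\cdot,K)\ge r_q\}$ converges weakly to $w\mu$ on $I\setminus K$. The function $(f-f(K))/w$ is bounded and continuous on $I\setminus K$. Apply (B2) to the remaining parts of $\mu^q$, obtaining numbers $\beta_e,\delta_e'$. Dividing (11) by $z_q$ and passing to the limit gives
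$$\int\big(f-f(K)\big)\,d\mu-\gamma f(K)+\sum_{e\in K}\Big[\beta_e\,\partial_ef-\big(\delta_e'+\delta\,\pi(\{e\})\big)Af(e)\Big]=0 .$$
If $K$ has two points, split $\mu$ at the midpoint of $I$. The condition then has the required form.

Suppose all its data were zero. Applying (B2) to $1-h_e^1\in\operatorname{dom}A$ would give $\mu^q(w)\to0$. Also $\gamma^q,\delta^q\to0$. This contradicts (12). ∎

If $B=\{a,b\}$ and $f(a)=f(b)$ throughout $\operatorname{dom}\mathcal G$, take $K=B$ and obtain a condition of type (G).

Otherwise take $K=\{e\}$ for each $e\in B$. A functional with nonzero data that is not proper is a positive multiple of $f(e')-f(e)$ with $e'\in B$. We have excluded this possibility, so we obtain conditions of type (S).

In both cases $\mathcal G$ is contained in an operator $\mathcal G'$ from the list. Since $q-\mathcal G$ is surjective and $q-\mathcal G'$ is injective, $\mathcal G=\mathcal G'$. ∎

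## 7. Green's formula and the forward equation

We first prove that the two traces determine a solution of the homogeneous forward equation.

**Lemma 11.** *Let $u$ be a finite signed measure on $(a,b)$ with trace $0$ at both endpoints. If $u(L\chi)=0$ for all $\chi\in C_c^\infty(a,b)$, then $u=0$.*

*Proof.* Fix $0\le\varphi\in C_c(a,b)$ and a small $r>0$. For $s,t\in(r,2r)$, let $D=(s,b-t)$, with Green operator $G_D$. Hunt's switching identity [B, Theorem II.5] says that the adjoint of $G_D$ is the Green operator of $-X$. Dynkin's formula for $-X$ therefore gives
$$LG_D\varphi=-\varphi+\sigma_D\quad\text{on }\mathbb R .$$
Here $\sigma_D$ is the exit distribution of $-X$ from $D$, with initial measure $\varphi(y)\,dy$. Let $\sigma$ be the average of $\sigma_D$ over $(s,t)\in(r,2r)^2$. It vanishes on $(2r,b-2r)$.

Let $O_x$ be the overshoot of $X$, started at $0$, over the level $x$. The part of $\sigma_D$ on $(-\infty,s]$ is at most
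$$\|\varphi\|_\infty\int_0^bP(s-O_x\in\cdot)\,dx .$$
Hence, on $(-r,2r]$, the measure $\sigma$ has a density bounded by
$$\|\varphi\|_\infty\,r^{-1}\int_0^bP(O_x\le3r)\,dx .$$
The strong Markov property of the ascending ladder height process gives
$$P(O_x\le h)\,V_b(h)\le V_b(x+2h)-V_b(x).$$
The integral of the right side over $x\in(0,b)$ is at most $2hV_b(b+2h)$. So the density is at most $C/V_b(3r)$. Likewise, on $[b-2r,b+r)$ it is at most $C/V_a(3r)$.

Average $G_D\varphi$ over $(s,t)$ and convolve with a mollifier $\iota_r$ supported in $(-r/2,r/2)$. The result is a function $\chi\in C_c^\infty(a,b)$ with $L\chi=(\sigma-\varphi)*\iota_r$. Since $u(L\chi)=0$,
$$|u(\varphi*\iota_r)|\le C\,\frac{|u|((0,3r))}{V_b(3r)}+C\,\frac{|u|((b-3r,b))}{V_a(3r)}\longrightarrow0 .$$
Thus $u(\varphi)=0$. ∎

**Proposition 12.** *Let $\Phi_e$, $e\in B$, have the form (1), with the data now allowed to be signed. Let $\rho,\eta,u$ be as in Theorem 3. Then*
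$$\rho(Af)+\sum_{e\in B}\Phi_ef=\eta(f)\qquad\text{for all }f\in\operatorname{dom}A \tag{13}$$
*if and only if $u$ is finite and (i)–(iii) of Theorem 3 hold with $j_e=1$.*

*Proof.* Let $N_a$ be the measure $N^c$ with $c=b$, and let $N_b$ be its analogue at $b$. Put
$$\omega=\Big(\sum_{e\in B}\mu_e-\eta\Big)\Big|_{(a,b)},\qquad u_1=\omega G+\sum_{e\in B}\beta_eN_e .$$

*Step 1: the traces of $u_1$.* By (B1), $|\omega|$ integrates $V_e(|x-e|)$ near each endpoint $e$. So $u_1$ is finite by Lemma 9.

By (4), $G1_{(0,r)}(x)\le V_a(x\wedge r)V_b(r)$. For $r<b/2<x$, the strong Markov property and Lemma 9 at $b$ also give
$$G1_{(0,r)}(x)\le CV_b(b-x)\,V_a(r)V_b(r).$$
Dominated convergence shows that $\omega G$ has trace $0$ at $a$. Dividing the last bound by $V_b(b-x)$ and letting $x\to b$ shows that $N_b$ has trace $0$ at $a$. By (7) and (4), $N_a$ has trace $1$ at $a$. Hence $u_1$ has the traces required in (i) and (ii).

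*Step 2: three families of test functions.* Let $g\in C(I)$ vanish near the natural endpoints. At a regular endpoint, (9) and the strong Markov property under $n$ give $\partial_eG(mg)=N_e(mg)$. Substitution in (13) now shows:

- Identity (13) holds for all $f=G\varphi$ with $\varphi\in C_c(a,b)$ if and only if $u=u_1$.
- Given $u=u_1$, it holds for all $f=G(mg)$ if and only if $\rho(\{e\})=\delta_e$ for $e\in B$.

For $\chi\in\mathcal T$, Dynkin's formula gives $G(L\bar\chi)=H\chi-\chi$. Lemma 9 then gives $N_e(L\bar\chi)=\partial_eH\chi$ at regular endpoints. Therefore
$$u_1(L\bar\chi)+\sum_{e\in B}\Big[\int\big(\chi-\chi(e)\big)\,d\mu_e-\gamma_e\chi(e)\Big]-\eta(\chi)=\sum_{e\in B}\Phi_eH\chi-\eta(H\chi). \tag{14}$$
So, given $u=u_1$, equation (2) is equivalent to (13) for $f=H\chi$. This proves the "only if" part.

*Step 3: the converse.* Assume (i)–(iii). For $\chi\in C_c^\infty(a,b)$ we have $H\chi=0$, so (2) and (14) give $(u-u_1)(L\chi)=0$. Lemma 11 yields $u=u_1$. By Step 2, (13) holds for all functions $H\chi+G(mg)$. If no endpoint is natural, these exhaust $\operatorname{dom}A$, since $f=Hf-G(mAf)$.

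In general, take continuous cutoffs $0\le\theta_j\uparrow1$ on $(a,b)$, equal to $1$ near $B$ and to $0$ near natural endpoints. Given $f\in\operatorname{dom}A$, put $g=f-Af$. Let $f_j$ be the right side of (6) with $q=1$ and with the clock $C$ built from $\theta_jm$.

The function $f_j$ is continuous by the proof of Lemma 8. The Markov property gives
$$f_j=Hf+G\big(m\theta_j(g-f_j)\big),$$
so (13) holds for $f_j$. By Lemma 8(ii), $f_j\to f$ and $Af_j=\theta_j(f_j-g)\to Af$ boundedly and pointwise on $I$. Formula (8) gives $|f_j-f_j(e)|\le C\Sigma_e$ near $e\in B$, uniformly in $j$. Formula (9) gives $\partial_ef_j\to\partial_ef$ at regular endpoints. So (13) passes to the limit. ∎

**Proof of Theorem 3.** The equation $\mathcal G^*\rho=\eta$ says that $f\mapsto\eta(f)-\rho(Af)$ vanishes on $\bigcap_e\ker\Phi_e$. Equivalently, this functional equals $\sum_ej_e\Phi_e$ on $\operatorname{dom}A$ for some real numbers $j_e$. Apply Proposition 12 to the functionals $j_e\Phi_e$. ∎

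**Proof of Theorem 2.** (a) In case (G) the domain is not dense. In case (S), if $\beta_e=\delta_e=0$ and $\mu_e$ is finite, then $\Phi_e$ is a nonzero bounded functional, and again the domain is not dense.

Now assume the stated condition, and let a measure $\eta$ annihilate $\operatorname{dom}\mathcal G$. Then $\eta=\sum_ej_e\Phi_e$ on $\operatorname{dom}A$. Proposition 12 with $\rho=0$ gives $j_e\beta_e=j_e\delta_e=0$ and $\sum_ej_e\mu_e=\eta$ on $(a,b)$. In particular each $j_e\mu_e$ is finite. Hence all $j_e$ vanish, and $\eta=0$ by Lemma 8(iii).

For uniqueness, let $\Phi_a'$ come from a second description of $\mathcal G$. Then $\Phi_a'=s\Phi_a+t\Phi_b$, with the last term absent if $b\notin B$. Apply Proposition 12 with $\rho=\eta=0$ to $s\Phi_a-\Phi_a'$ and $t\Phi_b$. As above, $t=0$. Conditions (i) and (iii) then show that all data of $s\Phi_a-\Phi_a'$ vanish.

(b) By the strong Markov property, the resolvent of an extension satisfies
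$$R_qg=R_q^0g+\sum_eR_qg(e)\,h_e^q .$$
By (D) and the resolvent equation, it is the resolvent of an admissible operator. Right-continuity gives $qR_qg\to g$ pointwise, so the domain is dense.

Conversely, let $Z$ be a Feller process with generator $\mathcal G\subset A$. For $f\in\operatorname{dom}A$ put $f_q=R_q(q-A)f\in\operatorname{dom}\mathcal G$. Then $f_q\to f$ uniformly as $q\to\infty$, and
$$Af_q-Af=\sum_e\big(f_q(e)-f(e)\big)\,qh_e^q .$$
The functions $qh_e^q$ are bounded on compact subsets of $(a,b)$, uniformly in $q$, because $P_0(\sup_{s\le t}|X_s|>r)\le C_rt$. So $Af_q\to Af$ locally uniformly on $(a,b)$.

It follows that $f(Z_t)-\int_0^tAf(Z_s)\,ds$, stopped on leaving any relatively compact open subinterval, is a martingale. By quasi-left-continuity, the same holds when it is stopped on leaving $(a,b)$. Taking $f=1$ shows that $Z$ is not killed before reaching $\{a,b\}$. Taking $f=S_qg$ shows that the stopped process has resolvent $S_q$, which is the resolvent of $Z^0$.

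(c) The reflected process $Z$ is an extension. Started from $0$, it agrees with $X-\underline X$ before the first time $T$ at which it reaches $[c,b]$. For $f$ in the domain of its generator, Dynkin's formula, the compensation formula and (9) give
$$0=E_0\Big[f(Z_T)-f(0)-\int_0^TAf(Z_t)\,dt\Big]=E_0[\Lambda_T]\;\partial_af .$$
So $\partial_af=0$, and likewise $\partial_bf=0$. Two nested admissible operators coincide. ∎

## 8. Proof of Theorem 4

It suffices to verify the inputs of Section 6. Let $\tau$ be the exit time from $[a,b)$.

Since $0$ is irregular for $(-\infty,0)$, the running infimum is a step function, and every new infimum is reached by a jump. Almost surely $X$ never jumps onto $a$. Hence the alternative (P1)/(P2) persists, with (P2) occurring only at $b$. For the starting point $a$, the compact sets are taken in $[a,b)$, and only translations to the right are needed.

Lemma 6 still applies to $\bar f$ on $(a,b)$, because the stopped process avoids the only possible discontinuity of $\bar f$. Since $m$ is bounded, the proof of Lemma 8 gives (D). At the new point we put $S_qg(a^-)=g(a^-)/q$, $h_{a^-}^q(a^-)=1$ and $h_b^q(a^-)=0$.

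Conditions (B1) and (B2) are void at the isolated point $a^-$.

At $b$, the process reflected at its supremum still has a continuous local time $\Lambda$. It may now spend time $d\cdot\Lambda_t$ at zero up to time $t$, for a constant $d\ge0$. The proof of Lemma 9 goes through with the extra term $d\,\varphi(w)$ in the first function $F$. So $N^c$ acquires an atom of mass $d$ at the endpoint, and it remains finite and nonzero.

The second limit in Lemma 9 also exists for $\varphi=\bar f$. Indeed, $\bar f$ is continuous at distance $c$ from $b$ and has one-sided limits everywhere, which is enough for $F(0+)$ to exist.

Since $m$ is continuous and positive on $I$, formula (8) shows that $(f(x)-f(b))/V_b(b-x)$ converges as $x\to b$. The proof of (B1) gives $R_q^01\ge c_qV_b(b-x)$ near $b$, with $c_q>0$. These two facts give (B1) and (B2), so Section 6 applies. ∎

## 9. Proof of Theorem 5

We use the Kesten–Bretagnolle theorems [B, Section II.5; Sa, Section 43]. Under (R), either points are polar or every point is regular for itself. In the second case the resolvent has a bounded continuous density $r_q$, and
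$$E_xe^{-qT_0}=r_q(-x)/r_q(0).$$
In particular $r_q\le r_q(0)$, and the hitting time of a point is continuous in probability as a function of the point.

### The Dirichlet problem

The argument for (P1)/(P2), applied to entrance into $I$, shows that $\tilde f\in C_b(\mathbb R)$. By Lemma 6, $L\tilde f=0$ outside $I$.

Put $C_t=\int_0^t1_I(X_s)\,ds$. By recurrence, $C_\infty=\infty$. This clock is almost surely continuous under translation of the path, locally uniformly in $t$, because $X$ spends no time at the endpoints. We apply Lemma 6 on $\mathbb R\setminus\{a,b\}$.

If points are polar, the localising times tend to infinity. The unique solution of $(q-A^\sharp)f=g$ is then
$$f(x)=E_x\int_0^\infty e^{-qC_t}g(X_t)\,dC_t .$$
So $A^\sharp$ is admissible.

Otherwise the localising times increase to the entrance time $T$ of $\{a,b\}$, which is finite by recurrence. Define $S_q$ and $h_e^q$ using this clock, with $T$ in place of $\tau$. They are continuous by the continuity of the clock and of hitting times. The martingale argument of Lemma 8 then gives (D) with $B=\{a,b\}$.

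### The boundary limit

Let $q\ge1$, let $Q_q$ be the resolvent of $X$ killed at $T_0$, and put $k_q(x)=1-E_xe^{-qT_0}$. The function $k_q$ is continuous and positive off $0$. It is subadditive by the strong Markov property. Hence $x/k_q(x)$ has a finite limit $\vartheta_q\ge0$ as $x\downarrow0$.

The positive measures
$$\frac{Q_q(x,dy)}{k_q(x)}=\Big(r_q(y)+\frac{r_q(y-x)-r_q(y)}{k_q(x)}\Big)\,dy$$
have mass $1/q$. Their Fourier transforms converge to $(1+i\vartheta_q\xi)\,\hat r_q(\xi)$. By Lévy's continuity theorem, they converge weakly to
$$M_q=r_q-\vartheta_qr_q' .$$
This measure has no atoms, because $r_q$ is continuous.

Thus $Q_q\varphi(x)/k_q(x)$ converges for every bounded $\varphi$ with finitely many discontinuities. The resolvent equation gives $k=Q_q(1+(q-1)k)$, so $k/k_q$ has a finite positive limit.

Let $f\in\operatorname{dom}A^\sharp$. Put
$$F=\tilde f-f(0),\qquad\varphi_q=qF-1_IA^\sharp f,\qquad p_q(x)=E_x\big[e^{-qT};\,X_T=b\big].$$
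Lemma 6 and the strong Markov property give
$$F(x)=Q_q\varphi_q(x)+p_q(x)\big[F(b)-Q_q\varphi_q(b)\big].$$
We have $p_q\le k_q/k_q(b)$, and in particular $p_q\le p_1\le k/k(b)$. The bracket tends to $0$ as $q\to\infty$. So $F/k$ is the uniform limit on $(0,b)$ of the functions $Q_q\varphi_q/k$. Each of these has a limit at $0$, so $\partial_af$ exists.

Finally, since $C_t\le t$, for $0<c<b$ we have
$$R_q^01(x)\ge Q_q1_{(0,c)}(x)-p_q(x)\,Q_q1_{(0,c)}(b).$$
Because $r_q\le r_q(0)$,
$$M_q((0,c))\ge\int_0^cr_q(y)\,dy\sim c\,r_q(0)\qquad(c\downarrow0).$$
On the other hand $Q_q1_{(0,c)}(b)=o(c)$, because the density of $Q_q(b,\cdot)$ is continuous and vanishes at $0$. Choosing $c$ small gives
$$\liminf_{x\downarrow0}R_q^01(x)/k(x)>0 .$$
The same holds for $q<1$ by monotonicity. This proves (B1) and (B2) with $k$ in place of $V_a$ and $\Sigma_a$, and Section 6 completes the proof. ∎
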